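# Exact decoupling property of the supersymmetric Higgs sector with four or more doublets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy Higgs doublets that mix with those of the minimal supersymmetric standard model (MSSM) through large B-terms shift the masses and couplings of the light Higgs bosons. Formulae for these quasi-nondecoupling effects are known for four doublets with real parameters, at leading order in the heavy mass. We obtain them exactly, for any even number of doublets, arbitrary CP phases and finite heavy masses, at the tree level and with the effective-potential corrections of the MSSM. We then determine the allowed region of $(m_h,m_H,\sin^2(\beta-\alpha_{\rm eff}),m_{H^\pm})$. It is described by three moment inequalities and an explicit interval for $m_{H^\pm}$, and the CP-conserving four-doublet model already fills it. The light observables give an optimal upper bound on the mass of the next pseudoscalar. For four doublets we also find the complete set of relations among all ten Higgs masses.

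## 1 Introduction

The discovery of a Higgs boson at 125 GeV [1] has left the number of Higgs doublets open. Supersymmetry makes this question unusually sharp, because the quartic couplings of a pure doublet sector are fixed by the gauge couplings. In the MSSM, the masses of $h$, $H$ and $H^\pm$ and the mixing angle $\alpha$ follow from $m_A$, $\tan\beta$ and calculable radiative corrections [2]. If further Higgs bosons are found, these relations will be the first test of the model.

Supersymmetric models with more doublets have a long history. The upper bound on $m_h$ is known for any number of doublets [3], and spontaneous CP violation is generically absent at the tree level [4]. Spectra and phenomenology with four or six doublets were studied in Refs. [5–8].

The closest work is that of Aoki, Kanemura, Shindou and Yagyu [9] (see also Ref. [10]). In the four-doublet model (4HDSSM), they showed that heavy doublets continue to affect the MSSM observables when the B-term mixing grows with their mass. They called this the quasi-nondecoupling effect. For real parameters, they derived the leading term of the large mass expansion and gave numerical examples. This leaves open which deviations are possible at finite mass, whether more doublets or CP phases allow others, and what a measured deviation implies about the heavy states.

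In this paper we answer these questions. The effect of all extra doublets on the neutral sector is contained in one function with a positive spectral representation. The light observables fix three moments of that function, which leads to necessary and sufficient conditions (Theorem 1). CP phases turn out to be undetectable in these four observables. In the 4HDSSM they are nevertheless fixed by the full spectrum (Theorem 2).

Our mathematical tools are classical: eigenvalue interlacing [11] and the extremal solutions of the truncated moment problem [12]. Moment positivity has been applied to the Higgs propagator and to scattering amplitudes in Ref. [13]. Bounds on a heavier scalar from the mass and coupling of a lighter one go back to Ref. [14]; there the bound follows from a single diagonal element of the mass matrix.

Section 2 defines the model, Section 3 contains the results and their derivations, and Section 4 concludes. The mass matrices are derived in Appendix A, and Yukawa interactions are discussed in Appendix B.

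## 2 The model

We consider $N$ pairs of doublet superfields, so that $N=1$ is the MSSM and $N=2$ is the 4HDSSM. After charge conjugation of the down-type scalars, there are $2N$ doublets $\Phi_a$ with $Y=1/2$. Let $\eta_a=+1$ for down-type and $\eta_a=-1$ for up-type doublets. The potential is

$$
V=\sum_{a,b}\mathcal M_{ab}\Phi_a^\dagger\Phi_b+\frac{g'^2}{8}\Big(\sum_a\eta_a\Phi_a^\dagger\Phi_a\Big)^2+\frac{g^2}{8}\Big(\sum_a\eta_a\Phi_a^\dagger\vec\sigma\,\Phi_a\Big)^2+\Delta V. \tag{1}
$$

Here $\mathcal M$ is an arbitrary Hermitian matrix, which collects the $\mu$-terms, soft masses and B-terms.

We expand around a neutral local minimum. A $U(N)\times U(N)$ rotation puts the vacuum expectation values into one down-type doublet $\Phi_1$ and one up-type doublet $\Phi_2$, with real values $vc_\beta/\sqrt2$ and $vs_\beta/\sqrt2$. We call the other $2N-2$ doublets *extra*, and assume $s_{2\beta}c_{2\beta}\neq0$.

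As in Ref. [9], the radiative corrections are those of the MSSM. Precisely, $\Delta V$ is any gauge-invariant, CP-invariant function of $\Phi_1$ and $\Phi_2$, and masses are taken from the second derivatives of $V$. At the tree level $\Delta V=0$, and this assumption is empty.

Define the unit vectors $n=(c_\beta,s_\beta,0,\dots)$ and $w=(-s_\beta,c_\beta,0,\dots)$. Write the neutral components as $(vn+\psi)/\sqrt2$ and the charged components as $\varphi$, with $\psi,\varphi\in\mathbb C^{2N}$. Appendix A shows that the mass terms are

$$
V^{(2)}=\frac12\psi^\dagger\mathcal A\psi+\frac12\sum_{j,k=1}^2Z_{jk}\phi_j\phi_k+\varphi^\dagger\big(\mathcal A+\omega\,ww^\dagger-m_W^2c_{2\beta}\,\eta'\big)\varphi . \tag{2}
$$

Here $\phi_1={\rm Re}\,n^\dagger\psi$ and $\phi_2={\rm Re}\,w^\dagger\psi$. The matrix $\eta'$ equals $\eta$ on the extra doublets and vanishes on $\Phi_{1,2}$. The matrix $\mathcal A$ is Hermitian and obeys $\mathcal An=0$, and every such matrix is obtained from some $\mathcal M$.

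The real numbers $Z_{jk}$ and $\omega$ are the same as in the MSSM. For example, the top–stop correction at $\mu=0$ gives

$$
Z_{11}=m_Z^2c_{2\beta}^2+\epsilon,\quad Z_{12}=-m_Z^2s_{2\beta}c_{2\beta}+\epsilon\cot\beta,\quad Z_{22}=m_Z^2s_{2\beta}^2+\epsilon\cot^2\beta,\quad \omega=m_W^2, \tag{3}
$$

with $\epsilon\simeq(3m_t^4/2\pi^2v^2)\ln(m_{\tilde t}^2/m_t^2)$. We assume $Z_{12}\neq0$ throughout.

From now on $\mathcal A$ is restricted to $n^\perp$, which removes the Nambu–Goldstone modes. Let its eigenvalues be $0<a_1\le\dots\le a_{2N-1}$ and its eigenvectors $e_i$. Choose their phases so that $w_i=e_i^\dagger w\ge0$. Then $\sum_iw_i^2=1$.

In this basis $\phi_1$ and $\phi_2$ involve only the real parts of the components of $\psi$. The imaginary parts are therefore mass eigenstates $A_i$ with $m_{A_i}^2=a_i$, even when $\mathcal M$ is complex. We call them pseudoscalars, and set $m_A^2=a_1$. The real parts, which we call CP-even, and the charged fields have the mass matrices

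$$
\mathcal H=\begin{pmatrix}Z_{11}&Z_{12}w^\dagger\\ Z_{12}w&\mathcal A+Z_{22}ww^\dagger\end{pmatrix},\qquad
\mathcal C=\mathcal A+\omega\,ww^\dagger-m_W^2c_{2\beta}\,\eta' . \tag{4}
$$

The two lowest eigenvalues of $\mathcal H$ are $m_h^2$ and $m_H^2$, and the lowest eigenvalue of $\mathcal C$ is $m_{H^\pm}^2$. The component of $h$ along $n$ is its $hVV$ coupling in standard model units. We denote it by $\kappa=\sin(\beta-\alpha_{\rm eff})$.

Conjugating $\mathcal A$ by a unitary matrix acting only on the extra doublets does not change $a_i$ or $w_i$. The free data are thus the $a_i$, the $w_i$, and the orientation of $\eta'$. The last may be any traceless Hermitian involution on the space of extra doublets.

## 3 Decoupling property of the extra doublet fields

### 3.1 Quasi-nondecoupling effects at finite mass

Let $M$ be a lower bound on the physical masses of the extra pseudoscalars, so that $a_i\ge M^2$ for $i\ge2$. We do not expand in $1/M$. We only require

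$$
M^2>m_A^2+2\Omega,\qquad \Omega=\max(|\omega|,d),\qquad d=m_W^2|c_{2\beta}| . \tag{5}
$$

For Eq. (3) this reads $M^2>m_A^2+2m_W^2$. For $x<M^2$ define

$$
S(x)=\sum_{i\ge2}w_i^2\,\frac{a_i-m_A^2}{a_i-x},\qquad \Pi(x)=\prod_{i\ge2}(a_i-x)>0 . \tag{6}
$$

Since $\sum_iw_i^2=1$, we have $(m_A^2-x)\sum_iw_i^2/(a_i-x)=1-S(x)$. The determinant formula for a rank-one perturbation then gives, for any real $\xi$,

$$
\det(\mathcal A+\xi ww^\dagger-x)=\Pi(x)\big\{m_A^2-x+\xi\,[1-S(x)]\big\}. \tag{7}
$$

The coefficient of $\xi$ is the determinant of the block $\mathcal A'$ of $\mathcal A$ on the extra doublets:

$$
\det(\mathcal A'-x)=\Pi(x)\,[1-S(x)] . \tag{8}
$$

**Charged states.** Because $\eta'^2=1-ww^\dagger$ on $n^\perp$,

$$
\mathcal C_-\le\mathcal C\le\mathcal C_+,\qquad \mathcal C_\pm=\mathcal A+\omega\,ww^\dagger\pm d\,(1-ww^\dagger). \tag{9}
$$

The three matrices differ from $\mathcal A$ by at most $\Omega$ in norm. By Weyl's inequality, each has one eigenvalue at most $m_A^2+\Omega$ and all others at least $M^2-\Omega$. By Eq. (7), the lowest eigenvalue of $\mathcal C_\pm$ is

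$$
\lambda_\pm[S]=y_\pm\pm d,\qquad y_\pm=\text{smallest solution of }\ y=m_A^2+(\omega\mp d)\,[1-S(y)] . \tag{10}
$$

Hence $\lambda_-[S]\le m_{H^\pm}^2\le\lambda_+[S]$.

For $N=2$ and real parameters, this whole interval is attained at fixed $a_i$ and $w_i$. To see this, let $f$ be a real lowest eigenvector of $\mathcal C_\pm$, and let $f_\perp$ be its component along the two extra doublets. Choose the real reflection $\eta'$ so that $-m_W^2c_{2\beta}\eta'f_\perp=\pm d\,f_\perp$. Then $\mathcal Cf=\mathcal C_\pm f=\lambda_\pm f$, and by Eq. (5) this is the lowest eigenvalue of $\mathcal C$. Rotating the reflection continuously gives all intermediate values.

**CP-even states.** Introduce two functions that contain only MSSM quantities:

$$
E(x)=Z_{12}^2+Z_{22}(x-Z_{11}),\qquad F(x)=1-\frac{(Z_{11}-x)(m_A^2-x)}{E(x)} . \tag{11}
$$

Expanding along the first row and using Eqs. (7) and (8), we obtain

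$$
\det(\mathcal H-x)=\Pi(x)\big\{(Z_{11}-x)(m_A^2-x)-E(x)[1-S(x)]\big\}. \tag{12}
$$

The braces equal $E(S-F)$. At an eigenvalue $x\neq m_A^2$ below $M^2$ we have $E(x)\ne0$. Otherwise Eq. (12) would force $x=Z_{11}$, where $E=Z_{12}^2\neq0$. Such eigenvalues are therefore exactly the solutions of

$$
S(x)=F(x). \tag{13}
$$

The MSSM masses are the zeros of $F$.

The coupling follows from

$$
n^\dagger(\mathcal H-x)^{-1}n=\frac{\det(\mathcal A+Z_{22}ww^\dagger-x)}{\det(\mathcal H-x)},
$$

whose pole at a simple eigenvalue $m_h^2$ is $\kappa^2/(m_h^2-x)$. On a solution of Eq. (13), the numerator equals $\Pi\,(m_A^2-x)Z_{12}^2/E$. For $m_h\ne m_A$ this gives

$$
\kappa^2=\frac{(m_A^2-m_h^2)\,Z_{12}^2}{E(m_h^2)^2\,\big[F'(m_h^2)-S'(m_h^2)\big]} . \tag{14}
$$

### 3.2 The allowed region of the MSSM observables

We fix $m_A$, $\beta$, $Z_{jk}$, $\omega$ and $M$, and assume $Z_{22}\ge0$, as in Eq. (3). We consider light masses with

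$$
0<m_h^2<Z_{11},\qquad m_h\neq m_A,\qquad \max(Z_{11},m_A^2)<m_H^2<M^2 . \tag{15}
$$

This is a mild restriction. The inequality $m_h^2<Z_{11}$ always holds by the variational principle, and $m_H\ge m_A$ always holds by interlacing. For $m_A^2>Z_{11}$, Eq. (15) therefore excludes only $m_H\ge M$ and the unmixed case $m_H=m_A$, which by Eq. (12) means $w_1=0$. For lighter $A$, it holds at large $M$ and fixed $w_1>0$, except at $m_h=m_A$.

Set $D=m_H^2-m_h^2$ and $T=1/(M^2-m_h^2)$. From the light neutral observables form

$$
\rho_0=F(m_H^2),\qquad \rho_1=\frac{F(m_H^2)-F(m_h^2)}{D},\qquad
\rho_2=\frac1D\left[\rho_1-F'(m_h^2)+\frac{(m_A^2-m_h^2)Z_{12}^2}{\kappa^2E(m_h^2)^2}\right]. \tag{16}
$$

All three vanish in the MSSM. With $p=T\rho_0-\rho_1$ and $q=T\rho_1-\rho_2$, define

$$
J_{\rm I}(z)=\frac{\rho_1^2}{\rho_1-z\rho_2},\qquad J_{\rm II}(z)=\frac{p\rho_1-zTq\rho_0}{(1-zT)(p-zq)}, \tag{17}
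$$

$$
S_{\rm I,II}(x)=\rho_0+(x-m_H^2)\,J_{\rm I,II}(x-m_h^2). \tag{18}
$$

If $\rho_1^2=\rho_0\rho_2$ we put $J_{\rm II}=J_{\rm I}$, and if $\rho_0=0$ we put both equal to zero.

**Theorem 1.** *Under Eqs. (5) and (15) the following statements hold.*

*(i) For every $N\ge2$ and all CP phases,*

$$
\rho_0\ge0,\qquad \rho_1^2\le\rho_0\rho_2,\qquad \rho_2\le T\rho_1, \tag{19}
$$

$$
\min\big(\lambda_-[S_{\rm I}],\lambda_-[S_{\rm II}]\big)\ \le\ m_{H^\pm}^2\ \le\ \max\big(\lambda_+[S_{\rm I}],\lambda_+[S_{\rm II}]\big). \tag{20}
$$

*(ii) Conversely, any positive values $(m_h^2,m_H^2,\kappa^2,m_{H^\pm}^2)$ that satisfy all these inequalities strictly are realized in a 4HDSSM with real parameters.*

*(iii) Any values realized for some $N$ and some CP phases are realized exactly in a 4HDSSM with real parameters.*

The endpoints in Eq. (20) are explicit, since Eq. (10) is quadratic for $S_{\rm I}$ and cubic for $S_{\rm II}$. We prove the theorem in five steps.

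**Step 1: moments.** For $i\ge2$ put

$$
t_i=\frac1{a_i-m_h^2}\in(0,T],\qquad \varrho_i=w_i^2\,\frac{a_i-m_A^2}{a_i-m_H^2}\ge0 .
$$

With $z=x-m_h^2<1/T$, Eq. (6) becomes

$$
S(x)=\sum_i\varrho_i\frac{1-Dt_i}{1-zt_i}=\sum_i\varrho_i+(x-m_H^2)J(z),\qquad J(z)=\sum_i\frac{\varrho_it_i}{1-zt_i}. \tag{21}
$$

It follows that

$$
S(m_H^2)=\sum_i\varrho_i,\qquad S(m_h^2)=\sum_i\varrho_i(1-Dt_i),\qquad S'(m_h^2)=\sum_i\varrho_it_i(1-Dt_i).
$$

Thus Eq. (13) at the two masses, together with Eq. (14), is equivalent to

$$
\sum_i\varrho_i\,t_i^{\,k}=\rho_k,\qquad k=0,1,2 . \tag{22}
$$

The inequalities (19) now follow from $\varrho_i\ge0$, the Cauchy–Schwarz inequality, and $t_i^2\le Tt_i$. We also note that $\rho_0<1$. This follows from Eqs. (11) and (15), because $E(m_H^2)>0$.

Suppose that at most one value of $t$ carries weight. Then $S=S_{\rm I}=S_{\rm II}$, and this function belongs to a 4HDSSM with $w_3=0$. Statements (i) and (iii) then follow from Section 3.1. In all other cases the inequalities (19) are strict, and we assume this from now on.

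**Step 2: extremal functions.** Apply the Cauchy–Schwarz inequality to the factors $(1-zt_i)^{\pm1/2}$, first with weights $\varrho_it_i$ and then with weights $\varrho_i(T-t_i)$. This gives

$$
\rho_1^2\le J(z)\,(\rho_1-z\rho_2),\qquad p^2\le\big[T\rho_0-(1-zT)J(z)\big](p-zq). \tag{23}
$$

These inequalities state that $J_{\rm I}\le J\le J_{\rm II}$, and the first is strict for $z\neq0$. So $S(x)$ lies between $S_{\rm I}(x)$ and $S_{\rm II}(x)$ for every $x<M^2$.

The two extremes are connected by two-point distributions. Let $\bar t=\rho_1/\rho_0$ and $\sigma^2=\rho_2/\rho_0-\bar t^2>0$. For $0\le s\le q/p$, place the weights

$$
\rho_0\frac{s'-\bar t}{s'-s}\ \text{ at }t=s,\qquad \rho_0\frac{\bar t-s}{s'-s}\ \text{ at }t=s',\qquad s'=\bar t+\frac{\sigma^2}{\bar t-s}. \tag{24}
$$

This distribution has mass $\rho_0$, mean $\bar t$ and variance $\sigma^2$, so it satisfies Eq. (22). As $s$ increases from $0$ to $q/p<\bar t$, the point $s'$ increases from $\rho_2/\rho_1$ to $T$.

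Let $S_s$ be the corresponding function (21). The first inequality in Eq. (23) is an equality at $s=0$, and the second is an equality at $s=q/p$. Hence $S_0=S_{\rm I}$ and $S_{q/p}=S_{\rm II}$.

**Step 3: the charged mass.** Since $DT<1$, every function of the form (21) with $t_i\in[0,T]$ is nonnegative, nondecreasing and convex for $x<M^2$. It also obeys $S(m_A^2)\le S(m_H^2)=\rho_0<1$. Put $\xi=\omega\mp d$ and consider

$$
G(y)=y-m_A^2-\xi[1-S(y)]\qquad\text{on}\qquad y\le m_A^2+\max(\xi,0).
$$

- If $\xi\ge0$, then $G$ is strictly increasing, with $G(m_A^2)\le0\le G(m_A^2+\xi)$.
- If $\xi<0$, then $G$ is concave, tends to $-\infty$ as $y\to-\infty$, and is positive at $m_A^2$.

In both cases $y_\pm$ is the only zero of $G$ on this interval. The function is negative to its left and positive to its right.

By Step 2, $G$ lies pointwise between the functions built from $S_{\rm I}$ and $S_{\rm II}$. Its zero therefore lies between their zeros. Together with Eq. (10), this proves Eq. (20) and completes (i). The same sign pattern shows that $\lambda_\pm[S_s]$ is continuous in $s$.

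**Step 4: construction.** Take data as in (ii), and any $s$ with $0<s\le q/p$. Define a real four-doublet model by

$$
a_2=m_h^2+\frac1{s'},\qquad a_3=m_h^2+\frac1s,\qquad w_i^2=\varrho_i\,\frac{a_i-m_H^2}{a_i-m_A^2}\quad(i=2,3), \tag{25}
$$

with the weights $\varrho_i$ from Eq. (24). Then $a_{2,3}\ge M^2$ and $w_2^2+w_3^2<\rho_0<1$, so we can take $w_1^2=1-w_2^2-w_3^2$. By Step 1, $m_h^2$ and $m_H^2$ are eigenvalues of $\mathcal H$.

They are the two lowest ones. Indeed, $S_s(x)\le\rho_0<1$ for $x\le m_H^2$, so by Eq. (8) all eigenvalues of $\mathcal A'$ exceed $m_H^2$. The matrix $\mathcal A'$ is obtained from $\mathcal H$ by deleting two rows and columns. By Cauchy interlacing, the third eigenvalue of $\mathcal H$ also exceeds $m_H^2$. Equation (14) then returns the prescribed $\kappa^2$.

For each $s$, Section 3.1 shows that the charged mass fills the interval from $\lambda_-[S_s]$ to $\lambda_+[S_s]$. By continuity, the union of these intervals over $0<s\le q/p$ is an interval $\mathcal I$. Its closure contains both endpoints of Eq. (20). All squared masses of the resulting model are positive, so it has the required local minimum. This proves (ii).

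**Step 5: independence of $N$.** Take any model, with function $S$, and let $y=y_\pm[S]$ and $z=y-m_h^2$. If $z\ne0$, then $J_{\rm I}(z)<J(z)\le J_{\rm II}(z)$. The intermediate value theorem gives an $s>0$ with $S_s(y)=S(y)$. If $z=0$, every $s$ has this property.

By the uniqueness of the zero in Step 3, $\lambda_\pm[S_s]=\lambda_\pm[S]$ for that $s$. Hence $\mathcal I$ contains both $\lambda_-[S]$ and $\lambda_+[S]$, and therefore the charged mass of the given model. This proves (iii). ∎

### 3.3 The large mass limit and a bound on the heavy scale

Put $R=w_1$. Equation (6) gives $S(x)=1-R^2+(x-m_A^2)\sum_{i\ge2}w_i^2/(a_i-x)$, so that

$$
\big|S(x)-(1-R^2)\big|\le(1-R^2)\,\frac{|x-m_A^2|}{M^2-x}. \tag{26}
$$

For $M\to\infty$ the function $S$ becomes constant. Equations (12) and (10) then reduce to

$$
\mathcal H_{\rm eff}=\begin{pmatrix}Z_{11}&RZ_{12}\\ RZ_{12}&m_A^2+R^2Z_{22}\end{pmatrix},\qquad
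\big|m_{H^\pm}^2-m_A^2-R^2\omega\big|\le(1-R^2)\,d . \tag{27}
$$

At the tree level, $\mathcal H_{\rm eff}$ is the matrix of Ref. [9], where $R^{-2}=1+k^2/r^2+k'^2$ in the notation used there. The charged mass found there lies in the interval (27). Equation (26) bounds the correction to this limit for any number of doublets.

The signs of the deviations can now be established at finite mass. Let $\gamma(x)=E(x)/(Z_{11}-x)$. Equation (13) reads $m_A^2-x=(1-S)\gamma$, with $0\le S<1$ at both light masses. So $\gamma$ has the sign of $m_A^2-x$, and

$$
x+\gamma(x)-m_A^2=S(x)\,\gamma(x).
$$

The left-hand side increases on each side of $Z_{11}$ and vanishes at the MSSM masses. Thus, in the region (15), *each of $m_h$ and $m_H$ lies between its MSSM value and $m_A$*. In particular $m_H$ never increases, and $m_h$ never decreases when $m_h<m_A$. These are the signs found in Ref. [9]. If $m_h>m_A$, the shift of $m_h$ has the opposite sign.

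For $\omega=m_W^2$, Eq. (9) gives, without any condition on $M$,

$$
m_A^2-m_W^2|\cos2\beta|\ \le\ m_{H^\pm}^2\ \le\ m_A^2+m_W^2 . \tag{28}
$$

By Eq. (27), neither constant can be improved.

The inequalities (19) also bound the mass of the first extra pseudoscalar. Their derivation used only $m_H<M$ and not the gap (5), so we may set $M=m_{A_2}$. Whenever $\rho_0>0$,

$$
m_{A_2}^2\ \le\ m_h^2+\frac{\rho_1}{\rho_2}\ \le\ m_h^2+\frac{\rho_0}{\rho_1}. \tag{29}
$$

The first bound is optimal, because the models (25) approach it as $s\to0$. The second does not involve $\kappa$. It is the optimal bound from $m_h$, $m_H$ and $m_A$, and is attained when a single heavy state mixes.

At the tree level $E(x)=m_Z^2s_{2\beta}^2\,x$, and the second bound becomes

$$
m_{A_2}^2\ \le\ m_h^2m_H^2\;\frac{m_A^2+m_Z^2-m_h^2-m_H^2}{m_A^2m_Z^2\cos^22\beta-m_h^2m_H^2}. \tag{30}
$$

The numerator and denominator measure the violation of the two MSSM sum rules. In the limit (27), only the trace rule is violated. A violation of the determinant rule therefore requires another pseudoscalar below a definite mass. Equation (29) is the corresponding statement with radiative corrections, and its use requires $\tan\beta$ and $Z_{jk}$ as input.

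### 3.4 Complete mass relations in the 4HDSSM

Theorem 1(iii) shows that the four light observables cannot reveal a CP phase. The full spectrum can. Let $N=2$, fix $\beta$, $Z_{jk}$ and $\omega$, and drop the conditions (5) and (15).

Consider three pseudoscalar, four CP-even and three charged squared masses, all positive. Let $P_A$, $P_H$ and $P_C$ be the monic polynomials with these roots. The first two conditions we need are

$$
Q(x)\equiv\frac{(x-Z_{11})P_A-P_H}{E(x)}\ \text{ is a monic quadratic},\qquad \sum_im_{H_i^\pm}^2=\sum_im_{A_i}^2+\omega . \tag{31}
$$

At the tree level the first condition is equivalent to

$$
\sum_k m_{H_k}^2=\sum_i m_{A_i}^2+m_Z^2,\qquad \prod_k m_{H_k}^2=m_Z^2c_{2\beta}^2\prod_i m_{A_i}^2 .
$$

Such trace and determinant relations are elementary consequences of the known mass matrices [5,7,9]. The new point is the remaining condition.

Given Eq. (31), write $Q=(x-\bar a)^2-\Gamma_{11}$ and put $a_0=\sum_im_{A_i}^2-2\bar a$. The left-hand sides of

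$$
\begin{aligned}
(x-a_0)Q-P_A&=\ell\,(x-\bar a)+\Gamma_{12},\\
P_C-P_A+\omega Q&=(2\Gamma_{13}-d^2)(x-a_0-\omega)+\Gamma_{23}
\end{aligned} \tag{32}
$$

then have degree at most one. These equations define $\ell$, $\Gamma_{12}$, $\Gamma_{13}$ and $\Gamma_{23}$ in terms of masses. We complete the real symmetric $3\times3$ matrix $\Gamma$ by $\Gamma_{22}=\ell^2$ and $\Gamma_{33}=d^2$.

**Theorem 2.** *The ten masses are those of a 4HDSSM if and only if Eq. (31) holds, $\ell\ge0$, and $\Gamma$ is positive semidefinite. They then determine the potential up to a change of basis and complex conjugation. The potential and the vacuum are real in some basis if and only if $\det\Gamma=0$.*

*Proof.* In the basis formed by $w$ and the two extra doublets, write

$$
\mathcal A=\begin{pmatrix}a_0&b^\dagger\\ b&\bar a+\vec r\cdot\vec\sigma\end{pmatrix},\qquad m_W^2c_{2\beta}\eta'=\vec d\cdot\vec\sigma,\qquad \vec\ell=b^\dagger\vec\sigma b .
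$$

Then $|\vec d\,|=d$ and $|\vec\ell\,|=b^\dagger b\equiv\ell$. With $Q=(x-\bar a)^2-\vec r^{\,2}$, expansion of the determinants gives

$$
P_A=(x-a_0)Q-\ell(x-\bar a)-\vec r\cdot\vec\ell,\qquad P_H=(x-Z_{11})P_A-EQ .
$$

The polynomial $P_C$ is obtained from $P_A$ by $a_0\to a_0+\omega$ and $\vec r\to\vec r-\vec d$. These identities are Eqs. (31) and (32), with $\Gamma$ the Gram matrix of $(\vec r,\vec\ell,\vec d\,)$. This proves necessity.

Conversely, a positive semidefinite $\Gamma$ is the Gram matrix of three vectors, unique up to $O(3)$. Rotate them so that $\vec d=m_W^2c_{2\beta}(0,0,1)$. Since $\ell\ge0$, there is a spinor $b$ with $b^\dagger b=\ell$ and $b^\dagger\vec\sigma b=\vec\ell$. This constructs $\mathcal A$ with the required three polynomials.

The remaining freedom consists of the phase of $b$, rotations about the third axis, and a reflection. The first two are rephasings of the extra doublets, and the last is complex conjugation. Finally, $\mathcal A$ can be made real exactly when the three vectors are coplanar, and

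$$
\det\Gamma=\big[\vec r\cdot(\vec\ell\times\vec d\,)\big]^2 .\qquad∎
$$

Triple products of this kind are familiar CP-odd invariants of two-doublet potentials [15]. Here the square of the invariant is a function of the masses. The CP-conserving 4HDSSM therefore obeys one further mass relation, $\det\Gamma=0$, and has no independent equality beyond it and Eq. (31).

## 4 Conclusions

We have solved the quasi-nondecoupling problem for supersymmetric Higgs sectors with any number of doublet pairs, at finite heavy masses and with arbitrary CP phases. Equations (10), (13) and (14) replace the large mass expansion of Ref. [9].

Theorem 1 determines the possible values of $m_h$, $m_H$, $\sin^2(\beta-\alpha_{\rm eff})$ and $m_{H^\pm}$. Values that violate Eq. (19) or (20) exclude every model of this class at once. Values that satisfy them strictly are reproduced by four doublets with real parameters. The same data bound the next pseudoscalar mass through Eq. (29). If the full four-doublet spectrum is measured, Theorem 2 tests the model and reconstructs its potential.

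Beyond the tree level, these results use the MSSM effective potential. Momentum-dependent self-energies and loops involving the couplings of the extra doublets are not included. Outside the region (15), or for $Z_{22}<0$, the formulae of Section 3.1 remain valid, but we have not classified their solutions. We have not imposed collider or flavor constraints.

## A Rotation of the basis and the mass matrices

Let $\varphi^0=(vn+\psi)/\sqrt2$, $q_0=\varphi^{0\dagger}\eta\varphi^0$ and $q_+=\varphi^\dagger\eta\varphi$. The D-terms in Eq. (1) are

$$
\frac{g'^2}{8}(q_0+q_+)^2+\frac{g^2}{8}(q_0-q_+)^2+\frac{g^2}{2}\big|\varphi^{0\dagger}\eta\varphi\big|^2 .
$$

With $u=\eta n=c_{2\beta}n-s_{2\beta}w$, we have $2q_0=v^2c_{2\beta}+2v\,{\rm Re}\,u^\dagger\psi+\psi^\dagger\eta\psi$. Put $\mathcal A=\mathcal M+\frac12m_Z^2c_{2\beta}\eta$. Up to a constant, the tree-level potential to second order is

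$$
v\,{\rm Re}\,\psi^\dagger\mathcal An+\frac12\psi^\dagger\mathcal A\psi+\frac12m_Z^2({\rm Re}\,u^\dagger\psi)^2+\varphi^\dagger\big[\mathcal A+m_W^2(uu^\dagger-c_{2\beta}\eta)\big]\varphi .
$$

Stationarity means $\mathcal An=0$. Since $uu^\dagger-c_{2\beta}\eta=ww^\dagger-c_{2\beta}\eta'$, this is Eq. (2) with the values (3) at $\epsilon=0$.

The correction $\Delta V$ is a function of $\Phi_1^\dagger\Phi_1$, $\Phi_2^\dagger\Phi_2$, ${\rm Re}\,\Phi_1^\dagger\Phi_2$ and ${\rm Im}\,\Phi_1^\dagger\Phi_2$, and is even in the last argument. Its first derivatives only shift $\mathcal M$. Its second derivatives in the first three arguments give a real quadratic form in $\phi_{1,2}$, which shifts $Z_{jk}$.

The first-order variation of the last argument is $\frac v2{\rm Im}\,w^\dagger\psi$. It therefore contributes a term

$$
\frac\zeta2({\rm Im}\,w^\dagger\psi)^2=\frac\zeta2|w^\dagger\psi|^2-\frac\zeta2\phi_2^2
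$$

with some real $\zeta$. Absorbing $\zeta ww^\dagger$ into $\mathcal A$ shifts $Z_{22}$ and $\omega$ by $-\zeta$. This proves Eq. (2) in general. For $\Delta V=f(\Phi_2^\dagger\Phi_2)$ one obtains Eq. (3), with $\epsilon=v^2s_\beta^4f''$.

At the tree level, the models constructed in Section 3 are also bounded from below. On a D-flat direction $\sum_a\eta_a\Phi_a^\dagger\Phi_a=0$, so the quadratic term equals $\sum_{a,b}\mathcal A_{ab}\Phi_a^\dagger\Phi_b$. This is strictly positive, because the only null direction $n$ is not D-flat for $c_{2\beta}\ne0$. The quadratic term stays positive near the flat directions, and the quartic term dominates away from them.

## B Yukawa interactions

Suppose the quarks couple only to $\Phi_1$ and $\Phi_2$. The first row of the eigenvalue equation for $\mathcal H$ shows that the ratio of the $w$ and $n$ components of $h$ is $(m_h^2-Z_{11})/Z_{12}$. The tree-level Yukawa vertices, in standard model units, therefore obey

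$$
\frac{\kappa_t}{\kappa}=1+\cot\beta\,\frac{m_h^2-Z_{11}}{Z_{12}},\qquad \frac{\kappa_b}{\kappa}=1-\tan\beta\,\frac{m_h^2-Z_{11}}{Z_{12}} .
$$

Theorem 1 thus also determines the range of these couplings.

More generally, the top quark may couple to a combination $\Phi_t$ that includes extra up-type doublets. For vanishing $\mu$-terms and aligned trilinear terms, the top–stop correction is then $f(\Phi_t^\dagger\Phi_t)$. The term $f'$ again shifts $\mathcal M$, and $f''$ affects only the neutral fields. Hence Eq. (28) survives with $m_A^2$ replaced by $a_1$, which is still the lightest pseudoscalar mass squared when CP is conserved. The $f''$ term is no longer confined to the plane of $n$ and $w$, however, so Theorems 1 and 2 do not cover this correction.
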